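# A cycle proof of the Kella–Mandjes theorem on stochastically monotone Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kella and Mandjes proved that the dependence between two coordinates of a stationary, stochastically monotone Markov process decreases with the lag, as measured by any supermodular function. Their proof quotes the Lorentz–Tchen rearrangement inequality. We give a short proof that quotes no inequality. Supermodularity makes the cost of every finite cycle nonnegative, and a long stationary path is a cycle up to two edges. The proof needs no continuity or integrability. It also gives the bivariate comonotone bound whenever its two sides are finite, a case that Côté and Wang list as open.

## 1. The theorem and its known proofs

A Markov kernel $Q$ on $\mathbb R$ is *monotone* if $Q(y,(z,\infty))$ is nondecreasing in $y$ for every $z$. A function $h:\mathbb R^2\to\mathbb R$ is *supermodular* if

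$$h(x',z')+h(x,z)\ge h(x,z')+h(x',z)\qquad(x\le x',\ z\le z').$$

As in [KM], all functions are Borel, and an inequality between expectations or covariances is asserted whenever the expectations in it are finite. Theorem numbers in [KM] refer to the arXiv version.

**Main Theorem** ([KM, Theorem 1]). *Let $X_0,X_1,X_2$ be a Markov chain with monotone kernels $p_1,p_2$, and let the law of $X_0$ be invariant for $p_1$. For supermodular $h$ and nondecreasing $f,g$,*

$$\mathbb E h(X_0,X_2)\le \mathbb E h(X_1,X_2),\tag{1}$$

$$0\le \operatorname{Cov}(f(X_0),g(X_2))\le \operatorname{Cov}(f(X_1),g(X_2)).\tag{2}$$

This theorem and its companions, Theorems 2–5 of [KM], extend Daley's covariance theorem [D] and several results on reflected Lévy processes.

### Previous proofs

Kella and Mandjes realize the chain by quantile functions, condition on the noise, and quote the following as their Lemma 3:

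$$X\overset d=Y\quad\Longrightarrow\quad \mathbb E h(X,Y)\le \mathbb E h(Y,Y).\tag{R}$$

Their reduction is short, and (R) contains the difficulty. Indeed, when $p_2$ is the identity, (1) is exactly (R) for the pair $(X_0,X_1)$. I know of three ways to supply the missing work.

* **Rearrangement theory.** Inequality (R) goes back to Lorentz [L], Cambanis, Simons and Stout [CSS], and Tchen [T]. The proofs discretize and pass to a limit, or represent $h$ by a measure on the plane. They assume some regularity and integrability. Burchard and Hajaiej [BH] reach Borel functions through a further Sklar-type factorization and a cutoff argument, still under an extra integrability condition.

* **Concordance.** Fang, Hu and Joe [FHJ] studied the decrease of dependence with lag in the concordance order. Siburg and Strothmann [SS, Theorem 4.2] give a very short proof of the copula form of (1), in which $h$ is the indicator of a quadrant. Passing to general $h$ again requires the comparison theorem of [CSS, T], with its side conditions.

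* **Optimal transport.** Beiglböck [B] used the pointwise ergodic theorem to prove that cyclically monotone transport plans are optimal for finite, nonnegative, measurable costs; see also [ELN]. Together with the finite rearrangement inequality, this gives (R) for $h$ bounded above.

The side conditions cannot simply be ignored. Côté and Wang [CW] show that, if only the two expectations are assumed finite, the comonotone upper bound is false in dimension three. They list dimension two as open.

### What is new

We prove the Main Theorem directly. Beyond the construction of the random variables, the proof uses the definition of supermodularity, bounded convergence and monotone convergence. It involves no approximation or integral representation of $h$, no duality and no ergodic theorem. It proves the following stronger statement.

**Proposition.** *Let $X,Y,Z$ be real random variables with $X\overset d=Y$. Suppose that the conditional law of $Z$ given $(X,Y)$ is $Q(Y,\cdot)$, where $Q$ is monotone. For supermodular $h$, put $\Delta=h(Y,Z)-h(X,Z)$. Then, with no integrability assumption,*

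$$\mathbb E\Delta^-\le \mathbb E\Delta^+\quad\text{in }[0,\infty].$$

*In particular, $\mathbb E h(X,Z)\le \mathbb E h(Y,Z)$ whenever both sides are finite.*

Section 2 contains the whole proof of the Proposition and the Main Theorem. Section 3 derives Theorems 2–5 of [KM]. There, Theorem 3 becomes a special case of Theorem 1 and needs no separate coupling argument. Section 4 answers the question of [CW].

Two ideas are borrowed. The quantile coupling is standard and is also used in [KM]. Closing a long stationary orbit into a cycle comes from Beiglböck's argument [B]. Here the orbit is that of the given kernel $p_1$, and a truncation replaces the ergodic theorem. The same truncation removes all sign and integrability conditions.

## 2. The proof

For a monotone kernel $Q$ and $0<u<1$, let $q(y,u)=\inf\{z:Q(y,(-\infty,z])\ge u\}$. Then

$$q(y,u)\le z\iff u\le Q(y,(-\infty,z]).$$

Hence $q$ is Borel and nondecreasing in $y$, and $q(y,U)$ has law $Q(y,\cdot)$ when $U$ is uniform on $(0,1)$. Products of monotone kernels are monotone, because $QQ'(y,(z,\infty))=\mathbb E\,Q'(q(y,U),(z,\infty))$.

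**Proof of the Proposition.** Let $Y_0,Y_1,\dots$ be a stationary Markov chain with $(Y_{i-1},Y_i)\overset d=(X,Y)$. To obtain it, start from the law of $X$ and iterate the conditional law of $Y$ given $X$. Take one uniform variable $U$, independent of this chain, and set

$$Z_y=q(y,U),\qquad d(x,y)=h(y,Z_y)-h(x,Z_y).$$

Call $d(x,y)$ the cost of the step $x\to y$. Each $\Delta_i=d(Y_{i-1},Y_i)$ has the law of $\Delta$.

*Step 1: every cycle has nonnegative total cost.* If $m\ge a,b$, then $Z_m\ge Z_b$, so supermodularity gives

$$d(a,m)+d(m,b)-d(a,b)=h(m,Z_m)+h(a,Z_b)-h(a,Z_m)-h(m,Z_b)\ge0.$$

Thus deleting a largest point from a cycle does not increase its cost. Repeating this leaves a one-point cycle, whose cost is $d(a,a)=0$.

*Step 2: average along the chain.* Apply Step 1 to the cycle $0\to Y_0\to\dots\to Y_n\to0$. With $A=|d(0,Y_0)|$ and $B_n=|d(Y_n,0)|$, we get

$$\Delta_1+\dots+\Delta_n\ge-A-B_n.$$

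Fix $k>0$. The average $\frac1n\sum_{i=1}^n\max(\Delta_i,-k)$ is at least $-k$ and at least $-(A+B_n)/n$. It is therefore at least $-\min(k,A/n)-\min(k,B_n/n)$. Since $B_n\overset d=B_0$, taking expectations gives

$$\mathbb E\max(\Delta,-k)\ \ge\ -\mathbb E\min(k,A/n)-\mathbb E\min(k,B_0/n).$$

The variables $A$ and $B_0$ are finite, so the right side tends to $0$ as $n\to\infty$, by bounded convergence. Thus $\mathbb E\min(\Delta^-,k)\le\mathbb E\Delta^+$. Let $k\to\infty$. ∎

**Proof of the Main Theorem.** The Proposition applied to $(X_0,X_1,X_2)$ gives (1). The function $h(x,z)=f(x)g(z)$ is supermodular and $\mathbb Ef(X_0)=\mathbb Ef(X_1)$, so the second inequality in (2) follows.

For the first, let $X'$ be a copy of $X_0$ independent of the chain. Apply the Proposition to $(X',X_0,X_2)$, with $Q=p_1p_2$ and the same $h$. It gives $\mathbb Ef(X_0)\,\mathbb Eg(X_2)\le \mathbb E[f(X_0)g(X_2)]$. ∎

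**Remark (other state spaces).** The proof is unchanged if the variables take values in Borel subsets of $\mathbb R$ and $h$ is defined only there. Replace the base point $0$ by any state. The finitely many values $Z_y$ used in Step 2 lie almost surely in the state space of $Z$.

## 3. The other theorems of Kella and Mandjes

Condition 1 of [KM] on a kernel $p$ is:

$$p(x,(x+y,\infty))\text{ is nonincreasing in }x\text{ for every }y.\tag{C}$$

Define the *decrement kernel* $p^\nabla(x,\cdot)$ as the law of $x-W$, where $W$ has law $p(x,\cdot)$. Then

$$p^\nabla(x,[-y,\infty))=1-p(x,(x+y,\infty)).$$

Open and closed half-lines are monotone limits of each other. So **(C) says exactly that $p^\nabla$ is monotone**, which explains its role.

**Corollary 1** ([KM, Theorem 3]). *Extend the chain of the Main Theorem by a step $X_3$ whose kernel $p_3$ satisfies (C). Then (1) and (2) hold with $X_2-X_3$ in place of $X_2$.*

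*Proof.* The sequence $X_0,X_1,X_2-X_3$ is a Markov chain with the monotone kernels $p_1$ and $p_2p_3^\nabla$. ∎

The covariance inequalities of [KM, Theorem 3] are the case $g(z)=z$.

Now let $(X_t)_{t\ge0}$ be a time-homogeneous Markov process, in discrete or continuous time, whose transition kernels $P_t$ are monotone. We say that it satisfies (C) if every $P_t$ does. We treat two cases together:

* $V_t=X_t$ and $Q_t=P_t$;
* if (C) holds, $V_t=X_t-X_{t+\delta}$ and $Q_t=P_tP_\delta^\nabla$, for a fixed $\delta>0$.

In both cases each $Q_t$ is monotone, and the Markov property gives

$$\mathbb P(V_t\in\cdot\mid X_r,\ r\le s)=Q_{t-s}(X_s,\cdot)\qquad(s\le t).\tag{3}$$

**Lemma.** *Let $c$ be a real, nonincreasing function of $t\ge0$. If $c(t)-c(t+\delta)$ is nonincreasing in $t$ for every $\delta>0$, then $c$ is convex.*

*Proof.* The hypothesis makes $c$ convex along every arithmetic progression, which settles discrete time. In continuous time, take $a<b$, $\lambda\in(0,1)$ and a rational $\rho\in(0,\lambda]$. Then

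$$c(a+\lambda(b-a))\le c(a+\rho(b-a))\le(1-\rho)c(a)+\rho c(b).$$

Let $\rho\uparrow\lambda$. ∎

**Corollary 2** ([KM, Theorems 2 and 4]). *Suppose the process is stationary, $h$ is supermodular, and $f,g$ are nondecreasing. Then $\mathbb Eh(X_0,V_t)$ is nonincreasing in $t$, and $\operatorname{Cov}(f(X_0),g(X_t))$ is nonnegative and nonincreasing. Under (C), the function $c(t)=\operatorname{Cov}(f(X_0),X_t)$ is also convex.*

*Proof.* For $s\le t$, the Proposition applies to $(X_0,X_s,V_t)$ by (3). With stationarity, it gives

$$\mathbb Eh(X_0,V_t)\le\mathbb Eh(X_s,V_t)=\mathbb Eh(X_0,V_{t-s}).$$

Taking $V_t=X_t$ and $h(x,z)=f(x)g(z)$ shows that the covariance is nonincreasing. It is nonnegative by (2), applied to $X_0,X_0,X_t$.

Under (C), take $V_t=X_t-X_{t+\delta}$ and $h(x,z)=f(x)z$. Then $\mathbb Eh(X_0,V_t)=c(t)-c(t+\delta)$, and the Lemma applies. ∎

The last two results use the standard *distributional transform* [Rü]. Suppose $T$ has distribution function $F$ and quantile function $F^{-1}$, and $U$ is an independent uniform variable. Then

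$$W=F(T-)+U\,(F(T)-F(T-))\ \text{ is uniform, and }\ T=F^{-1}(W)\ \text{a.s.}\tag{4}$$

Theorem 5 of [KM] assumes that $X_0\le X_t$ almost surely. Stochastic order is enough for all its conclusions.

**Corollary 3** ([KM, Theorem 5]). *Suppose $X_0\le_{\rm st}X_t$ for all $t$. Then:*

1. *$X_t$ is stochastically nondecreasing in $t$.*
2. *If $h$ is supermodular and nondecreasing in its first variable, then $\mathbb Eh(X_s,V_t)$ is nondecreasing in $s\in[0,t]$.*
3. *If $h$ is nondecreasing in both variables, then $\mathbb Eh(X_s,V_{s+t})$ is nondecreasing in $s$.*
4. *$\mathbb EX_t$ is nondecreasing, and under (C) it is concave.*

*Proof.* (1) Since $P_s$ is monotone,

$$\mathbb P(X_{r+s}>z)=\mathbb EP_s(X_r,(z,\infty))\ge\mathbb EP_s(X_0,(z,\infty))=\mathbb P(X_s>z).$$

Hence the quantile function $\xi_s$ of $X_s$ is pointwise nondecreasing in $s$.

(2) Let $r\le s\le t$. Use (4), with $U$ independent of the process, to write $X_r=\xi_r(W)$. Put $X'=\xi_s(W)$, so that $X_r\le X'$ and $X'\overset d=X_s$. By (3), the Proposition applies to $(X',X_s,V_t)$. Moreover,

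$$\Delta:=h(X_s,V_t)-h(X',V_t)\ \le\ D:=h(X_s,V_t)-h(X_r,V_t).$$

Therefore $\mathbb ED^-\le\mathbb E\Delta^-\le\mathbb E\Delta^+\le\mathbb ED^+$, and so $\mathbb ED\ge0$.

(3) Let $q$ be the quantile function of $Q_t$, and let $W,U$ be independent uniform variables. The pair $(X_s,V_{s+t})$ has the law of $(\xi_s(W),q(\xi_s(W),U))$. Both coordinates of the latter are nondecreasing in $s$.

(4) Take $h(x,z)=z$ and $t=0$ in part 3. Then $\mathbb EX_s$ is nondecreasing, and under (C) so is $\mathbb EX_s-\mathbb EX_{s+\delta}$. Apply the Lemma to $c(s)=-\mathbb EX_s$. ∎

## 4. The bivariate comonotone bound

We did not use (R), and it now follows from the Proposition by taking $Z=Y$. So does its version for unequal marginals. This is the two-dimensional statement that the introduction of [CW] lists as open. I know of no earlier proof at this generality.

**Corollary 4.** *Let $S,T$ be real random variables with quantile functions $f,g$, and let $W$ be uniform on $(0,1)$. For every Borel supermodular $h$,*

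$$\mathbb Eh(S,T)\le\mathbb Eh(f(W),g(W))$$

*whenever both expectations are finite.*

*Proof.* By (4), write $S=f(X)$ and $T=g(Y)$, where $X$ and $Y$ are each uniform. Apply the Proposition on the state space $(0,1)$ to the triple $(X,Y,Y)$ and the supermodular function $(x,z)\mapsto h(f(x),g(z))$. ∎
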